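# A short skein-theoretic proof of the invariance of the De Renzi–Murakami invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Renzi and Murakami defined a non-semisimple 3-manifold invariant from the Kauffman bracket and proved its invariance using the small quantum group. We give a short proof that stays inside the Temperley–Lieb category. It rests on a closed formula for their Kirby color and on a principle that reduces identities along arbitrary framed knots to identities along an unknot encircling at most $2r-2$ strands.

## 1. Introduction

Let $r\ge3$ be odd and $q=e^{2\pi i/r}$. De Renzi and Murakami [DM] defined a *non-semisimple Kirby color* $\Omega$ and used it to assign a number $F'_\Omega(\Gamma)$ to each admissible bichrome link $\Gamma\subset S^3$. The definitions are recalled in §2. Their main result is the following.

**Theorem** ([DM, Theorem 1.1]). *The number $F'_\Omega(\Gamma)$ does not depend on the choices in its definition. Let $M$ be a closed oriented 3-manifold, $\Gamma\subset M$ an admissible bichrome link, and $L\subset S^3$ a red surgery presentation of $M$ whose linking matrix has $\sigma_+$ positive and $\sigma_-$ negative eigenvalues. Then*
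$$Z_r(M,\Gamma)=\frac{F'_\Omega(L\cup\Gamma)}{\Delta_+^{\sigma_+}\Delta_-^{\sigma_-}},\qquad \Delta_\pm=i^{\mp\frac{r-1}2}\,r^{3/2}\,q^{\frac{r\mp3}2},$$
*is a topological invariant of $(M,\Gamma)$.*

**Previous work.** The only earlier proof I know is the one in [DM], which shows that $\Omega$ represents the integral of the small quantum group $\bar U_q\mathfrak{sl}_2$. It uses Kerler's description of the center, an Arike-type decomposition of the integral into pseudo-traces, Ostrik's decomposition of the adjoint representation, and a long system of coupled recursions for partial traces. Invariance then follows from Hennings–Kauffman–Radford theory.

The general constructions of [DGP, DGGPR, CGHP] give invariance once an integral or a chromatic morphism is supplied. Applying them to $\Omega$ still requires that identification, which is the long part of [DM]. A purely diagrammatic proof is left as future work in [DM, §1.4], where it is expected to involve the extended Temperley–Lieb category of [BDM].

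**What is new.** We give such a proof, for all odd $r$ and all admissible links, in the ordinary Temperley–Lieb category. It has two new ingredients.

* **A closed formula** (Proposition A). Up to a term that always evaluates to zero,
$$\Omega=\frac{T_r(z)+2}{z+q+q^{-1}}\,\bigl(\mu+(r-1)\iota\bigr).$$
Here $z$ is the core of the annulus, $T_r$ is a Chebyshev polynomial, and $\mu,\iota$ are each given by a single idempotent.
* **A detection principle** (Proposition B). A skein in a solid torus that vanishes whenever it encircles at most $2r-2$ strands vanishes along every framed knot.

The outside inputs are textbook facts about Jones–Wenzl idempotents, the quadratic Gauss sum, and Kirby's theorem. No Hopf algebra and no lemma of [DM] is used. We do not reprove the comparison of $Z_r$ with the Hennings invariant, which is not part of the Theorem.

**Borrowed ideas.** Working in the annulus and producing twists by encircling follow Lickorish [Li] and [BHMV]. Taking limits from generic $q$ is in the spirit of [GW, Mu]. Lemma 3 is an analogue of the Kirby–Melvin symmetry principle [KM]. Its proof uses the transparency of $r$ parallel strands, familiar from [BW, Lê, HT]. The exchange of two tethers in §6 resembles the argument for independence of the chromatic morphism in [CGHP].

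## 2. Definitions and standard facts

### 2.1. The Temperley–Lieb category

Put $d=2r-2$, $q=A^2$, and
$$\{k\}=q^k-q^{-k},\qquad \{k\}'=q^k+q^{-k},\qquad [k]=\{k\}/\{1\}.$$
Morphisms $n\to n'$ are linear combinations of framed tangles modulo the Kauffman relations. A trivial loop is $-[2]$ and a positive curl is $-A^3$. We write $1_n$ for the identity, and $\cup_n$, $\cap_n$ for $n$ nested cups or caps.

We work either *generically*, over $\mathbb C(A)$, or *at the root* $A=e^{\pi i(r+1)/r}$, where $A^r=1$ and $q=e^{2\pi i/r}$. Statements are at the root unless we say otherwise.

Crossingless diagrams without trivial loops form a basis, both in the disc and in the annulus. A generic element is *regular* if its coefficients have no pole at the root. Identities between regular elements specialize to the root. We write $X\rightsquigarrow Y$ if $X$ is regular and specializes to $Y$.

The Chebyshev polynomials are defined by
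$$T_n(x+x^{-1})=x^n+x^{-n},\qquad S_n(x+x^{-1})=\frac{x^{n+1}-x^{-n-1}}{x-x^{-1}}.$$
We use the following generic facts about the Jones–Wenzl idempotents $f_n$; see [Li, Chapters 13–14] and [KL].

**(F1)** Turnbacks kill $f_n$, and $f_n$ absorbs smaller Jones–Wenzl idempotents. The element $1_n-f_n$ is a combination of diagrams with fewer than $n$ through strands. Moreover
$$f_{n+1}=f_n\otimes1+\tfrac{[n]}{[n+1]}(f_n\otimes1)(1_{n-1}\otimes\cup\cap)(f_n\otimes1).$$
In particular $f_0,\dots,f_{r-1}$ are regular.

**(F2)** The closure of $f_n$ is $S_n(z)$ in the annulus with core $z$, and $(-1)^n[n+1]$ in the plane.

**(F3)** There is a decomposition $1_N=\sum E_n$ into orthogonal idempotents, over $1\le n\le N+1$ with $n\equiv N+1\pmod 2$. Here $E_n$ is a sum of morphisms factoring through $f_{n-1}$, and $E_{N+1}=f_N$. Put $E_n=0$ for other $n$. Let $C$ be a loop encircling the $N$ strands, $\theta_N$ their full twist, and $\vartheta_N=(-1)^N\theta_N$. Then
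$$CE_n=-\{n\}'E_n,\qquad \vartheta_NE_n=A^{n^2-1}E_n.$$

**(F4)** We have $f_a\otimes f_b\cong f_{|a-b|}\oplus f_{|a-b|+2}\oplus\dots\oplus f_{a+b}$. For $m=r-1+j$ with $j\ge0$, the space $\operatorname{Hom}(f_m\otimes f_m,f_d)$ is spanned by
$$Y_j=f_d(1_{r-1}\otimes\cap_j\otimes1_{r-1})(f_m\otimes f_m).$$
Closing $Y_j$ against its mirror image gives the theta value
$$\Theta_j=(-1)^j\frac{[2r-1+j]!\,[j]!\,[r-1]!^2}{[d]!\,[m]!^2}.$$

At the root, put $z_j=-\{j\}'$. Then $z_j=z_k$ exactly when $j\equiv\pm k\pmod r$.

Suppose a set of eigenvalues of $C$ stays disjoint from the other eigenvalues at the root. By Bézout's identity, the corresponding sum of the $E_n$ is a polynomial in $C$ with regular coefficients, so it is regular. This has two consequences.

* The idempotent $f_{2r-1}$ is regular, since $2r$ is the only multiple of $r$ among $2,4,\dots,2r$.
* For $N\le d$, the idempotents $\Pi_0=E_r$ and $\Pi_j=E_{r+j}+E_{r-j}$ are regular. We have $1_N=\sum\Pi_j$, over $0\le j\le r-1$ with $j\equiv N\pmod 2$.

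For $m=r-1+j$ with $1\le j\le r-1$, the *non-semisimple Jones–Wenzl idempotent* is the regular element
$$g_m=\Pi_j(f_{r-1}\otimes f_j)=f_m+f_m^-,$$
where $f_m^-$ projects $f_{r-1}\otimes f_j$ onto its summand $f_{r-1-j}$. This is the definition $g_m=f_m+h_m/[r]$ of [BDM, §3], from which the recursion quoted in [DM] is derived. In particular,
$$g_d=f_d+\frac{\iota\,\iota^\vee}{[r]},\qquad \iota=(f_{r-1}\otimes1_{r-1})\cup_{r-1},\qquad \iota^\vee=\cap_{r-1}(f_{r-1}\otimes1_{r-1}).\tag{1}$$

The coefficient of $\cup_{r-1}$ in $\iota$ is $1$. Hence the map $\phi\mapsto\iota\otimes\phi$ has a linear left inverse $\rho$: keep the basis diagrams that have $\cup_{r-1}$ at these $d$ endpoints, and erase those cups.

### 2.2. Patterns and the Kirby color

Let $V$ be a thickened horizontal annulus. A *pattern* is a skein in $V$ with fixed endpoints, called *legs*, on the outer wall. Multiplication by $z$ adds a core curve along the inner wall.

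A morphism $2n\to d$ gives a pattern: use its outputs as legs, and join its inputs by $n$ nested arcs around the hole. In this way $\iota$ is a pattern with $n=0$. We write $\mu$ for the pattern given by $g_d$, with $n=r-1$.

For $v\in\operatorname{End}(n)$, let $\operatorname{cl}(v)$ be its closure in the annulus. For $n\ge r-1$, let
$$\operatorname{cut}(v)=(1_{r-1}\otimes\cap_{n-r+1}\otimes1_{r-1})(v\otimes1_n).$$
As a pattern, this is the closure of $v$ with its outer $r-1$ strands cut open to form the legs. For $r\le m\le d$, put
$$t_{r-1}=\operatorname{cl}(f_{r-1})\,\iota,\qquad t_m=\operatorname{cl}(g_m)\,\iota,\qquad t'_m=g_d\operatorname{cut}(g_m).$$
The Kirby color of [DM] is $\Omega=\sum_{m=r-1}^d\Omega_m$, where
$$\Omega_{r-1}=t_{r-1},\qquad \Omega_m=(-1)^m\Bigl(\tfrac12\{m+1\}'\,t_m-[m+1]\,t'_m\Bigr).\tag{2}$$
In [DM] these are written as morphisms $2m\to d$ and glued onto an $m$-cabled arc, which amounts to inserting the patterns.

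### 2.3. The number $F'_\Omega$

Call an idempotent $p$ *projective* if it lies in the ideal generated by $f_{r-1}$. This means $p=u'u$ for some $u:p\to f_{r-1}\otimes n$ and $u':f_{r-1}\otimes n\to p$.

For $\phi\in\operatorname{End}(f_{r-1}\otimes n)$, closing the last $n$ strands gives $\tau(\phi)f_{r-1}$ for a scalar $\tau(\phi)$. If $\tilde\phi\in\operatorname{End}(f_{r-1}\otimes n)$ is a regular lift of $\phi$, then $\operatorname{tr}(\tilde\phi)/[r]\rightsquigarrow\tau(\phi)$. Thus $\tau$ is cyclic.

It follows that $\tau_p(\phi)=\tau(u\phi u')$ is independent of $u,u'$, is cyclic, and satisfies $\tau_{p\otimes p'}=\tau_p\circ\operatorname{ptr}_{p'}$, where $\operatorname{ptr}$ is the right partial trace. This is the modified trace of [DM], since these properties and the normalization $\tau(f_{r-1})=1$ force the formula.

A *bichrome* link or tangle is framed. It has oriented *blue* components labeled by idempotents, and closed unoriented *red* components. A bichrome link $\Gamma$ is *admissible* if some blue label $p$ is projective. Its value is defined as follows.

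1. Cut $\Gamma$ open at such a component, obtaining a tangle from $p$ to $p$ in a cube. Replace each blue component by a cable carrying its idempotent.
2. For each of the $k$ red components $K$, identify a framed tubular neighborhood with $V$. Choose a band, called a *tether*, from its outer wall to the top left of the cube. Every top tangle presentation in [DM] is such a choice.
3. Insert $\sum_n(-1)^{n\operatorname{fr}(K)}\Omega_n$ along each $K$, where $\operatorname{fr}$ is the framing number, and run the legs along the tether. This gives a morphism $\Phi:p\to d^{\otimes k}\otimes p$.
4. Compose with the morphism $G:d^{\otimes k}\otimes p\to p$ that splices the legs into the $f_{r-1}$-strand between $u$ and $u'$. The only property of $G$ we need is $G(\iota^{\otimes k}\otimes p)=p$.

Collecting the signs in [DM], we have
$$F'_\Omega(\Gamma)=\varepsilon(\Gamma)\,\tau_p(G\Phi),\qquad \varepsilon(\Gamma)=\prod_{B\text{ blue}}(-1)^{m_B(\operatorname{fr}(B)+1)},\tag{3}$$
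where the label of $B$ is an idempotent on $m_B$ strands.

## 3. A closed formula for $\Omega$

If $z=-x-x^{-1}$, then $T_r(z)+2=-x^{-r}(x^r-1)^2$. So $T_r+2$ has a simple root at $z_0$ and double roots at $z_1,\dots,z_{(r-1)/2}$. Define
$$W(z)=\frac{T_r(z)+2}{z-z_1}.$$

**Proposition A.** *There is a polynomial $h$ such that*
$$\Omega=W(z)\bigl(\mu+(r-1)\iota\bigr)+h(z)\bigl(T_r(z)+2\bigr)\iota .$$

*Proof.* Throughout, $m=r-1+j$.

**A three-term recurrence.** Work generically and put $u_j=f_d\operatorname{cut}(f_m)$. The idempotent $f_m^-$ factors through fewer than $r-1$ strands. So the pattern $\operatorname{cut}(f_m^-)$ is represented by a morphism with fewer than $d$ inputs, and $f_d$ kills it. Also
$$\operatorname{cl}(g_m)=S_{r-1+j}+S_{r-1-j}=T_jS_{r-1}.$$
By (1), therefore,
$$\mu=u_0+\frac{S_{r-1}}{[r]}\,\iota,\qquad t_m=T_jS_{r-1}\,\iota,\qquad t'_m=u_j+\frac{t_m}{[r]}.\tag{4}$$

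Expand $zu_j=f_d\operatorname{cut}(f_m\otimes1)$ by the recursion in (F1), and slide the lower half of the last term around the annulus. This gives
$$zu_j=u_{j+1}-\tfrac{[m]}{[m+1]}\,Y_j(1_{m-1}\otimes\cup\otimes1_{m-1}).$$
For $j=0$ the last morphism has fewer than $d$ inputs, so it vanishes. For $j\ge1$ it is a multiple of $Y_{j-1}$ by (F4). Closing against the mirror image of $Y_{j-1}$ shows that the multiple is $\Theta_j/\Theta_{j-1}$. The pattern of $Y_{j-1}$ is $u_{j-1}$. Hence $u_j=P_j(z)u_0$, where $P_0=1$, $P_1=z$, and
$$P_{j+1}=zP_j-c_jP_{j-1},\qquad c_j=\frac{[j][2r-1+j]}{[r-1+j][r+j]}=1-\frac{[r][r-1]}{[r-1+j][r+j]}.$$

**Its solution to first order.** For $1\le j\le r-1$, write $P_j=T_j+[r]Q_j$. Then $Q_1=0$ and $Q_2=[2]/[r+1]$. For $j\ge2$,
$$Q_{j+1}=zQ_j-Q_{j-1}+\frac{[r-1]}{[r-1+j][r+j]}P_{j-1}.$$
So the $Q_j$ are regular, and (4) gives
$$t'_m=P_j\,\mu-Q_jS_{r-1}\,\iota\ \rightsquigarrow\ T_j\,\mu-Q_jS_{r-1}\,\iota.\tag{5}$$

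From now on we work at the root. Put $\gamma_k=\{k\}'/(2[k])$, so that $\gamma_{-k}=-\gamma_k$ and $\gamma_j-\gamma_{j-1}=-1/([j][j-1])$. The recurrence becomes
$$Q_2=2\gamma_1,\qquad Q_{j+1}=zQ_j-Q_{j-1}+(\gamma_j-\gamma_{j-1})T_{j-1}.$$
Its solution is
$$Q_j(x+x^{-1})=\sum_{k,l\ge1,\ k+l=j}(\gamma_k+\gamma_l)\,x^{k-l}.\tag{6}$$
Indeed, $a_{k,l}=\gamma_k+\gamma_l$ satisfies $a_{k,l}=a_{k-1,l}+a_{k,l-1}-a_{k-1,l-1}$ for $k,l\ge2$. At the two ends it satisfies $a_{j,1}=a_{j-1,1}+\gamma_j-\gamma_{j-1}$ and the symmetric relation.

**Summation.** Substitute (5) and (6) into (2), and set $z=-x-x^{-1}$, which absorbs the signs $(-1)^j$. The coefficient of $\mu$ is $-\sum_{j=1}^{r-1}[j](x^j+x^{-j})$. Multiplied by $x+x^{-1}-[2]$, this telescopes to $x^r+x^{-r}-2$, so it equals $W$. Thus $\Omega=W\mu+sS_{r-1}\iota$, where
$$s=1+\sum_{j=1}^{r-1}\frac{\{j\}'}2(x^j+x^{-j})+\sum_{k,l\ge1,\ k+l<r}[k+l](\gamma_k+\gamma_l)\,x^{k-l}.$$

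Suppose $x^r=1$. In the terms containing $\gamma_l$, substitute $(k,l)\mapsto(r-l,r-k)$. The last sum becomes $\sum_{k,l=1}^{r-1}\gamma_k[k+l]x^{k-l}$. Adding and subtracting the terms with $l=0$, and putting $n=k+l$, we obtain
$$s=\frac12\sum_{k\bmod r}\{k\}'x^k+\Bigl(\sum_{k=1}^{r-1}\gamma_kx^{2k}\Bigr)\Bigl(\sum_{n\bmod r}[n]x^{-n}\Bigr).$$
This vanishes unless $x=q^{\pm1}$. At $x=q$, the first sum is $r$ and the third is $r/\{1\}$. The second is
$$\tfrac12\sum_{k=1}^{r-1}\gamma_k\{2k\}=\tfrac{\{1\}}4\sum_{k=1}^{r-1}(\{k\}')^2=\tfrac{\{1\}(r-2)}2.$$
Hence $s(z_1)=r(r-1)/2$. Finally,
$$\frac{S_{r-1}}W=\frac{x^r+1}{x-x^{-1}}\cdot\frac{x+x^{-1}-[2]}{x^r-1}\longrightarrow\frac2r\qquad(x\to q).$$
So $sS_{r-1}-(r-1)W$ vanishes doubly at $z_1$. It vanishes doubly at $z_2,\dots,z_{(r-1)/2}$, where both $s$ and $S_{r-1}$ vanish. It also vanishes at $z_0$. It is therefore divisible by $T_r+2$. ∎

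## 4. Encircling at most $2r-2$ strands

Let $\xi$ be a pattern with $\ell$ legs. Filling the hole of $V$ with $N$ vertical strands gives a skein in a ball. Moving the legs to the top left, we regard it as a morphism
$$\operatorname{enc}_N(\xi):N\to\ell+N.$$
This is natural in $N$: any morphism on the vertical strands slides through the hole. Also $\operatorname{enc}_N(z\xi)=\operatorname{enc}_N(\xi)\,C$.

In this section $N\le d$, and $j$ ranges over $0\le j\le r-1$ with $j\equiv N\pmod2$. Define generically
$$\nu_j=(C+\{r+j\}')\,\Pi_j=\{r\}\{j\}\,E_{r-j}.$$
The first expression shows that $\nu_j$ is regular. The second shows that $\nu_0=0$ and $\nu_j^2=\{r\}\{j\}\nu_j\rightsquigarrow0$. At the root, every polynomial $\beta$ therefore satisfies
$$\beta(C)\,\Pi_j=\beta(z_j)\,\Pi_j+\beta'(z_j)\,\nu_j.\tag{7}$$

**Lemma 1.** *Let $\alpha,\beta$ be polynomials, with $\alpha$ vanishing at all of $z_0,\dots,z_{r-1}$. Put $\kappa_j=(r-j)/[r-j]$ for $j\ge1$, and $\kappa_0=0$. For $N\le d$,*
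$$\operatorname{enc}_N(\alpha\mu+\beta\iota)=\iota\otimes\sum_j\Bigl(\beta(z_j)\,\Pi_j+\bigl(\beta'(z_j)+\kappa_j\alpha'(z_j)\bigr)\nu_j\Bigr).$$

*Proof.* By (7), it suffices to show $\operatorname{enc}_N(\mu)\nu_j=\kappa_j\,\iota\otimes\nu_j$ for $j\ge1$.

Work generically and put $n=r-j$. The skein $\operatorname{enc}_{n-1}(u_0)$ has $f_d$ on its legs and only $2(n-1)<d$ other endpoints, so it is zero. By naturality, $\operatorname{enc}_N(u_0)E_n=0$. Now (4) gives
$$\operatorname{enc}_N(\mu)\,\nu_j=\frac{S_{r-1}(-\{n\}')}{[r]}\,\iota\otimes\nu_j=\frac{[rn]}{[r][n]}\,\iota\otimes\nu_j\ \rightsquigarrow\ \frac n{[n]}\,\iota\otimes\nu_j.\qquad∎$$

**Corollary 2.**

(a) *For $N\le d$ we have $\operatorname{enc}_N(\Omega)=\iota\otimes\Lambda_N$, where $\Lambda_N=rW(C)$ for even $N$ and $\Lambda_N=0$ for odd $N$. Moreover, $\Lambda_N$ is a combination of diagrams with no through strands.*

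(b) *There are patterns $y_\pm$ such that $\operatorname{enc}_N(y_\pm)=\iota\otimes\vartheta_N^{\pm1}$ for all $N\le d$.*

*Proof.* (a) Proposition A and Lemma 1 give the formula with
$$\Lambda_N=\sum_j(r-1+\kappa_j)\,W'(z_j)\,\nu_j .$$
For $j\ge1$, we have $W'(z_j)=0$ unless $j=1$ or $j=r-1$. The index $j=1$ occurs for odd $N$, and $\kappa_1=1-r$. The index $j=r-1$ occurs for even $N$, and $\kappa_{r-1}=1$. So $\Lambda_N=0$ for odd $N$, and $\Lambda_N=rW'(z_1)\nu_{r-1}=rW(C)$ for even $N$.

Generically, $\nu_{r-1}$ is a multiple of $E_1$, which involves only diagrams with no through strands. The same holds for its specialization.

(b) Fix the sign. By (F3), for $j\ge1$ we have generically
$$\vartheta_N^{\pm1}\Pi_j=A^{\pm((r+j)^2-1)}\Bigl(\Pi_j+\frac{q^{\mp2rj}-1}{\{r\}\{j\}}\,\nu_j\Bigr),$$
and the fraction is regular. So at the root, for all $j$,
$$\vartheta_N^{\pm1}\Pi_j=a_j\Pi_j+b_j\nu_j,\qquad a_j=A^{\pm(j^2-1)}=a_{r-j},$$
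with $b_j$ independent of $N$. By Lemma 1, it suffices to find $\alpha,\beta$ with
$$\alpha(z_j)=0,\quad \beta(z_j)=a_j\quad(0\le j<r),\qquad \beta'(z_j)+\kappa_j\alpha'(z_j)=b_j\quad(1\le j<r).$$
At $z_j=z_{r-j}$, the last condition gives two linear equations for $\alpha'(z_j)$ and $\beta'(z_j)$. They are solvable because $\kappa_j-\kappa_{r-j}=-r/[j]\ne0$. Hermite interpolation now provides $\alpha$ and $\beta$. ∎

## 5. The detection principle

**Lemma 3.** *Let $D_N$ be either $\operatorname{enc}_N(\xi)$ for a pattern $\xi$, or $\operatorname{enc}_N(y_\pm)-\iota\otimes\vartheta_N^{\pm1}$. If $D_N=0$ for all $N\le d$, then $D_N=0$ for all $N$.*

*Proof.* Consider a cable of $r$ parallel strands, each end of which enters a copy of $f_{2r-1}$ at adjacent positions. Let another strand cross this cable, and resolve the $r$ crossings. If two neighboring crossings are resolved differently, a turnback appears, slides along the cable, and is killed. The two remaining states have coefficients $A^{r}=A^{-r}=1$. So it makes no difference whether the strand passes over or under the cable.

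Let $N\ge2r-1$ and $P=1_{N-2r+1}\otimes f_{2r-1}$. By the preceding paragraph, between two copies of $P$ the last $r$ strands can be pulled out of an encircling pattern. In a full twist they can likewise be unlinked from the other strands. Their own full twist acts on $P$ as $A^{r(r-1)}(-A^3)^r=-1$, which matches the sign in the definition of $\vartheta$. In both cases, therefore,
$$(1\otimes P)\,D_N\,P=(1\otimes P)\,(D_{N-r}\otimes1_r)\,P.$$

We now use induction on $N$. The right side vanishes, and by naturality the left side is $D_NP$. Also $1_N-P$ is a combination of diagrams factoring through fewer than $N$ strands. So $D_N(1_N-P)=0$ by naturality and induction. ∎

In particular, **encircling by $y_\pm$ performs a signed full twist on any number of strands**, and leaves a factor $\iota$ at the legs.

Let $e$ be an orientation-preserving embedding of $V$ in the cube, with framing number $\operatorname{fr}(e)$. Let $X$ be a skein in the complement of $e(V)$, ending at the legs of $\xi$ and on the top and bottom of the cube. Define $\langle e,X;\xi\rangle$ to be the morphism $e(\xi)\cup X$, with each tangle in $\xi$ weighted by $(-1)^{n\operatorname{fr}(e)}$. Here $n$ counts the intersections of that tangle with a fixed meridian disc missing the legs.

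Changing the disc affects only an overall sign. For $\xi=\Omega$, this weight is the one used in §2.3.

**Proposition B.** *If $\operatorname{enc}_N(\xi)=0$ for all $N\le2r-2$, then $\langle e,X;\xi\rangle=0$ for all $e$ and $X$.*

*Proof.* Suppose first that $e$ is a $0$-framed unknot. Take a spanning disc transverse to $X$. In the ball formed by $e(V)$ and the thickened disc, we see $\operatorname{enc}_N(\xi)$ for some $N$. This is zero by Lemma 3.

Every framed knot is obtained from the $0$-framed unknot by framing changes and crossing changes. These can be realized by full twists along small discs that meet the solid torus in one or two meridian discs. So it suffices to pass from $e'$ to $e$ when $e$ is obtained from $e'$ by one such twist. We may take the twisting disc disjoint from $X$.

Place $y_\pm$ along the boundary of this disc, and run its legs along any band to the top left of the cube. Then
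$$\langle e',X\cup y_\pm;\xi\rangle=\pm\,\iota\otimes\langle e,X;\xi\rangle,$$
with one sign for all terms of $\xi$. Indeed, for one meridian disc, the factor $(-1)^N$ in $\vartheta_N$ accounts for the change of framing by $\pm1$. For two meridian discs, the framing changes by an even number, and the parity of $N$ is the same for all terms.

The left side is zero by induction on the number of twists, and tensoring with $\iota$ is injective. ∎

## 6. Proof of the Theorem

### Step 1. The tethers do not matter

We claim that, for every bichrome tangle $\Gamma$ with $k$ red components,
$$\Phi=\iota^{\otimes k}\otimes[\![\Gamma]\!],\tag{8}$$
where $[\![\Gamma]\!]$ is independent of the tethers and of the identifications with $V$.

Compare two choices $(e,b)$ and $(e',b')$ of embedding and tether for one red component, giving $\Phi$ and $\Phi'$. After an isotopy, the tethers are disjoint and $e'=e\circ R$ for a rotation $R$ of $V$. Here $R$ is a rotation about the vertical axis, or a half-turn about a horizontal axis if the two choices orient the component oppositely. Consider the pattern with $2d$ legs
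$$\xi=\bigl(\Omega\sqcup R\iota\bigr)-\bigl(\iota\sqcup R\Omega\bigr).$$

Let $N\le d$. By Corollary 2(a), inside $\operatorname{enc}_N$ we may replace $\Omega$ by $\lambda(z)\iota$, where $\lambda$ is $rW$ or $0$. Since $R$ preserves $z$, we may likewise replace $R\Omega$ by $\lambda(z)R\iota$. Thus $\operatorname{enc}_N(\xi)=0$.

By Proposition B, $\Phi$ with an extra $\iota$ at the end of $b'$ equals $\Phi'$ with an extra $\iota$ at the end of $b$. Applying $\rho$ at the end of $b'$ shows that $\Phi$ has a factor $\iota$ at the end of $b$. Applying $\rho$ at both ends shows that the remaining factors of $\Phi$ and $\Phi'$ agree. Treating the red components one at a time proves (8).

It follows that $[\![\Gamma]\!]$ is an isotopy invariant, compatible with partial traces and with composition by blue tangles.

### Step 2. The cut does not matter

Let $\Gamma_B$ be the tangle obtained by cutting an admissible link $\Gamma$ at a component $B$ with projective label $p$. It is determined by $B$ up to isotopy. By (3) and (8),
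$$F'_\Omega(\Gamma)=\varepsilon(\Gamma)\,\tau_p[\![\Gamma_B]\!],$$
which does not involve $u$ or $u'$.

Suppose another component $B'$ has a projective label $p'$. As in [GPT], cut both components to obtain a tangle $\Gamma''$ from $p\otimes p'$ to itself. If $c$ is the braiding, then
$$\tau_p[\![\Gamma_B]\!]=\tau_{p\otimes p'}[\![\Gamma'']\!]=\tau_{p'\otimes p}\bigl(c\,[\![\Gamma'']\!]\,c^{-1}\bigr)=\tau_{p'}[\![\Gamma_{B'}]\!].$$
So $F'_\Omega$ is a well-defined isotopy invariant.

### Step 3. Handle slides

Slide a blue or red component $J$ over a different red component $K$. Choose the cut, the tethers and the boxes away from the band of the slide. Let $n$ be the number of strands cabling $J$. If $J$ is red, treat each term $\Omega_n$ on $J$ separately.

In the solid torus around $K$, the slide replaces $\Omega\cup a$ by $\Omega\cup a'$. Here $a$ and $a'$ are $n$-cabled arcs with the same legs, lying in a layer above $\Omega$. The arc $a$ is short, while $a'$ goes around the hole.

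For $N\le d$, Corollary 2(a) replaces the encircling $\Omega$ by $\iota\otimes\Lambda_N$. Each diagram in $\Lambda_N$ has a horizontal gap, through which $a'$ can be shrunk to $a$. Hence
$$\operatorname{enc}_N(\Omega\cup a'-\Omega\cup a)=0 .$$

Apply Proposition B. The arc $a'$ adds $n$ intersections with a meridian disc. So, before the sign attached to $J$ is included, the slide multiplies the evaluation by $(-1)^{n\operatorname{fr}(K)}$.

The slide also changes $\operatorname{fr}(J)$ by $\operatorname{fr}(K)\pm2\operatorname{lk}(J,K)$. So the sign attached to $J$ in §2.3 changes by the same factor, and $F'_\Omega$ is unchanged.

### Step 4. Stabilization

By (8), a split red unknot of framing $+1$ contributes $\Delta\,\iota$ for a scalar $\Delta$, and multiplies $F'_\Omega$ by $\Delta$. We compute $\Delta$ by evaluating (2) generically on this unknot, with its signs.

The term $t_{r-1}$ gives $[r]A^{r^2-1}\iota\rightsquigarrow0$. For $m=r-1+j$, facts (F2) and (F3) show that $t_m$ gives $(-1)^jw_j\,\iota$, where
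$$\begin{aligned}w_j&=[r+j]A^{(r+j)^2-1}+[r-j]A^{(r-j)^2-1}\\&=A^{r^2+j^2-1}\bigl([r]\{j\}'q^{-rj}+[r+j]\{rj\}\bigr).\end{aligned}$$
Thus
$$w_j\rightsquigarrow0,\qquad w_j/[r]\rightsquigarrow A^{j^2-1}\bigl(\{j\}'+j\{j\}\bigr).$$
Since $f_d$ kills every morphism $0\to d$, equation (4) shows that $t'_m$ gives $(-1)^jw_j\,\iota/[r]$. Pairing $j$ with $r-j$, we find at the root
$$\Delta=-\sum_{j=1}^{r-1}[j]A^{j^2-1}\bigl(\{j\}'+j\{j\}\bigr)=-\frac{r}{2A\{1\}}\sum_{j\bmod r}\bigl(A^{4j}-2+A^{-4j}\bigr)A^{j^2}.$$
Completing squares gives $\Delta=rA^{-3}\sum_{j\bmod r}A^{j^2}$.

Gauss's formula gives $\sum_{j\bmod r}A^{j^2}=i^{-(r-1)/2}\sqrt r$, and $A^{-3}=q^{(r-3)/2}$. So $\Delta=\Delta_+$. For framing $-1$, the same computation with $A^{-1}$ in place of $A$ gives $\overline{\Delta_+}=\Delta_-$.

### Conclusion

We use Kirby's theorem in its standard form for pairs [Ki, RT]. Two presentations $L\cup\Gamma$ of the same oriented pair $(M,\Gamma)$ are related by three kinds of move:

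* isotopies;
* slides of a component of $L\cup\Gamma$ over a component of $L$;
* addition or removal of a split $\pm1$-framed unknot in $L$.

By Steps 1–3, the first two moves change neither $F'_\Omega(L\cup\Gamma)$ nor $\sigma_\pm$. By Step 4, adding a $\pm1$-framed unknot multiplies $F'_\Omega(L\cup\Gamma)$ by $\Delta_\pm$, and it raises $\sigma_\pm$ by one. Hence $Z_r(M,\Gamma)$ is a topological invariant. ∎

**Remark.** By Lemma 1 and Proposition B, every polynomial multiple of $(T_r+2)\iota$ evaluates to zero along every framed knot. So $Z_r$ can be defined directly from the color $W(z)\bigl(\mu+(r-1)\iota\bigr)$.
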